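# On abelian and nilpotent connectedness in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campana showed that a compact Kähler manifold has virtually abelian fundamental group if its general points are joined by chains of subvarieties whose fundamental groups have virtually abelian image. We prove the corresponding theorem for the full étale fundamental group of a normal proper variety in characteristic $p$, together with its nilpotent and pronilpotent versions. This answers a question of Chambert-Loir. The theorem holds for every quotient of the fundamental group, and the nilpotency class does not grow along the chain. We also prove a fibration theorem and construct the associated reduction maps.

## Introduction

In 1998, Campana proved the abelian connectedness theorem [Cam98]: if two general points of a compact Kähler manifold $X$ are joined by a chain of irreducible subvarieties $Z_j$ such that the image of each $\pi_1(Z_j)$ in $\pi_1(X)$ is virtually abelian, then $\pi_1(X)$ is virtually abelian. He also treated other classes of groups, among them the virtually nilpotent groups. In 2003, Chambert-Loir observed that the analogous statement holds for normal proper varieties in any characteristic when the class of groups is stable under extensions, as are the finite groups and the virtually solvable groups. He asked for a proof in positive characteristic for the virtually abelian and virtually (pro)nilpotent groups, which are not stable under extensions [CL03, final remark]. To our knowledge, the question has remained open.

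This article answers it affirmatively in all these cases. We work with the whole étale fundamental group, including its $p$-part, and with an arbitrary quotient of it. If the links of the chain are virtually nilpotent of class at most $c$, the conclusion holds with the same $c$, whatever the length of the chain. For example, a normal proper variety which is chain connected by curves of geometric genus at most one has virtually abelian fundamental group.

Following a chain as in [Cam98] and [CL03] produces successive extensions, and the problem is to control the action of each quotient on the kernel. Since the groups are profinite, this must be done uniformly in the prime $\ell$, and also for $\ell=p$. We use a single Frobenius element whose action at all primes is annihilated by one polynomial with integer coefficients. This idea comes from the finiteness theorem of Katz and Lang [KL81]. For a fixed $\ell\ne p$, the finiteness of monodromy that we need follows from Deligne's semisimplicity theorem [Del80], and general results uniform in $\ell\neq p$ are due to Cadoret and Tamagawa [CT19]. At $p$ this finiteness fails for open varieties, and our proof depends on properness. Galois actions and weights were used to constrain solvable and nilpotent fundamental groups in [AN99], [Pri09] and [Ara15].

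In §1 we fix the notation and state the results. In §2 we show that an everywhere unramified quotient of the full Tate module of an abelian variety has finite monodromy whenever its monodromy is solvable. In §3 we reduce to chains of curves and deduce the main theorem. In §4 we treat fibrations and construct the reduction maps. The appendix shows by two examples that properness cannot be omitted.

## 1. Chain connectedness and fundamental groups

**1.1.** Groups and modules are profinite, subgroups are closed, and homomorphisms are continuous. The letter $\ell$ denotes an arbitrary prime. We write an abelian group $M$ as the product $\prod_\ell M_\ell$ of its Sylow subgroups. *Solvable* means of finite derived length.

Put $\gamma_1G=G$ and $\gamma_{i+1}G=[G,\gamma_iG]$. For an integer $c\ge1$, let $\mathcal N_c$ be the class of groups with $\gamma_{c+1}G=1$. Let $\mathcal N_\infty$ be the class of pronilpotent groups. For $1\le c\le\infty$, a group is *of type $c$* if it has an open subgroup in $\mathcal N_c$. Thus type $1$ means virtually abelian. Being of type $c$ passes to subgroups and quotients, and can be checked on an open subgroup.

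**1.2.** Let $k$ be an algebraically closed field of characteristic $p>0$. The letter $\Omega$ denotes an algebraically closed extension of $k$. Varieties are integral, subvarieties are closed, and $Z^\nu$ denotes the normalization of $Z$. For a field $K$ and an abelian variety $J$ over $K$, put
$$G_K=\operatorname{Aut}(\overline K/K),\qquad TJ=\varprojlim_{n\ge1}J[n](\overline K).$$
Here $n$ may be divisible by $p$. We omit base points and use the following standard facts.

(a) The fundamental group is invariant under universal homeomorphisms [SGA1, IX 4.10]. For $X$ proper and connected over $k$, one has $\pi_1(X_\Omega)=\pi_1(X)$ [SGA1, X 1.8].

(b) If $S$ is a normal integral noetherian scheme with function field $K$, then $G_K\to\pi_1(S)$ is surjective [SGA1, V 8.2].

(c) For $W$ geometrically connected and of finite type over $K$, the sequence
$$1\to\pi_1(W_{\overline K})\to\pi_1(W)\to G_K\to1$$
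is exact [SGA1, IX 6.1]. It makes $\pi_1(W_{\overline K})^{\rm ab}$ a $G_K$-module, functorially in $W$. If $W$ is a smooth projective curve with Jacobian $J$, this module is $TJ$ (see [KL81]).

(d) If $S$ is a normal proper variety over $k$, there are a smooth projective connected curve $D$ and a morphism $D\to S$ inducing a surjection on $\pi_1$. Indeed, by Chow's lemma and (b), we may take $S$ projective. If $\dim S\ge2$, a general hyperplane section is normal [Sei50], and its inverse image in every connected finite étale cover is connected [Har77, III 7.9]. One concludes by induction. The group $\pi_1(S)$ is topologically finitely generated [SGA1, X 2.9]. Hence it has finitely many open subgroups of each index, and every open subgroup contains an open characteristic subgroup.

**1.3.** Let $X$ be a proper variety over $k$ and let $\rho:\pi_1(X)\to\Gamma$ be a homomorphism. For a connected $X$-scheme $S$, denote by $\rho(S)$ the image of $\pi_1(S)$ in $\Gamma$. It is well defined up to conjugation.

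A subvariety $Z\subset X_\Omega$ is *of type $c$* if $\rho(Z^\nu)$ is of type $c$. By 1.2 (a), this is unaffected by enlarging $\Omega$. The *locus* $\operatorname{Loc}_k(Z)$ is the closure of the image of $Z$ in $X$. In particular, $\operatorname{Loc}_k(x)$ is defined for $x\in X(\Omega)$. We call $x$ *generic* if its locus is $X$.

A *chain* joining $x,y\in X(\Omega)$ is a sequence of subvarieties $Z_1,\dots,Z_m$ of $X_\Omega$ with $x\in Z_1$, $y\in Z_m$ and $Z_j\cap Z_{j+1}\ne\emptyset$ for $1\le j<m$.

**Definition 1.4.** We say that $X$ is *$c$-connected* with respect to $\rho$ if, for some $\Omega$ and some generic point $(x,y)\in(X\times X)(\Omega)$, the points $x$ and $y$ are joined by a chain of subvarieties of type $c$.

We can now state the main result.

**Theorem 1.5.** *Let $X$ be a normal proper variety over $k$, let $\rho:\pi_1(X)\to\Gamma$ be a homomorphism, and let $1\le c\le\infty$. If $X$ is $c$-connected with respect to $\rho$, then the image of $\rho$ is of type $c$.*

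**Corollary 1.6.** *Let $X$ be a normal proper variety over $k$, with $k$ uncountable. Suppose that two very general points of $X(k)$ are joined by a chain of subvarieties $Z_j$ such that the image of each $\pi_1(Z_j^\nu)$ in $\pi_1(X)$ is virtually abelian (resp. virtually nilpotent, resp. virtually pronilpotent). Then $\pi_1(X)$ has the same property. In particular, $\pi_1(X)$ is virtually abelian if the $Z_j$ can be chosen to be curves of geometric genus at most one.*

*Proof.* Write $X=(X_0)_k$, with $X_0$ defined over a countable algebraically closed subfield $k_0$. A very general pair of points of $X(k)$ is a generic point of $X_0\times X_0$. A chain joining this pair has finitely many links, so they are all of type $c$, with $c=1$ (resp. $c<\infty$, resp. $c=\infty$). Apply 1.5 to $X_0$, with $\Omega=k$, and use 1.2 (a). ∎

Our second result concerns fibrations. Let $f:X\to Y$ be a surjective morphism of normal proper varieties whose geometric generic fibre $X_{\bar\eta}$ is connected. Let $N_f$ be the image of $\pi_1(X_{\bar\eta})$ in $\pi_1(X)$. It is a normal subgroup by 1.2 (b) and (c).

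**Theorem 1.7.** *If $N_f$ and $\pi_1(X)/N_f$ are of type $c$, then so is $\pi_1(X)$.*

Theorem 1.5 is proved in 3.4, and Theorem 1.7 in 4.1.

**Remark 1.8.** (i) Since $\rho(Z^\nu)\subset\rho(Z)$, our hypothesis on the links is weaker than the one in [CL03].

(ii) Normality is needed in 1.5. A rational curve with two nodes is $1$-connected, and its fundamental group is free profinite of rank two.

(iii) If $f$ is flat with geometrically reduced and connected fibres, then $\pi_1(X)/N_f=\pi_1(Y)$ [SGA1, X 1.4]. In that case 1.7 shows that $\pi_1(X)$ is virtually abelian whenever $\pi_1(X_{\bar\eta})$ and $\pi_1(Y)$ are.

## 2. Frobenius elements and solvable monodromy

**2.1.** Let $K$ be a field of characteristic $p$. We call a $G_K$-module $M$ a *Tate quotient* if there are a finite extension $K'/K$, an abelian variety $J$ over $K'$ and a $G_{K'}$-equivariant surjection $TJ\to M$. Tate quotients are stable under finite direct sums, quotients and arbitrary extension of $K$.

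A *Weil polynomial* is a monic polynomial $P\in\mathbb Z[t]$ whose complex roots all have absolute value $q^{1/2}$, for some $q>1$. Let $P_i$ be the characteristic polynomial of $t^{\otimes i}$ on $(\mathbb Z[t]/(P))^{\otimes i}$. Its roots have absolute value $q^{i/2}$. We shall use two observations.

(a) The $P_i$, $i\ge1$, are pairwise coprime in $\mathbb Q[t]$, and coprime to $t^n-1$ for all $n\ge1$. Two polynomials of $\mathbb Z[t]$ that are coprime in $\mathbb Q[t]$ generate an ideal of $\mathbb Z[t]$ containing a nonzero integer.

(b) Suppose that an operator $\phi$ acts on abelian groups $M_1,\dots,M_i,N$, that $P(\phi)$ kills each $M_j$, and that $N$ is topologically generated by the image of a $\phi$-equivariant multi-additive map $M_1\times\dots\times M_i\to N$. Then $P_i(\phi)$ kills $N$. Indeed, each element of $M_j$ generates a quotient of $\mathbb Z[t]/(P)$, so this follows from the Cayley–Hamilton theorem.

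**Lemma 2.2.** *Let $W$ be a normal, proper, geometrically connected scheme over $K$. Then $\pi_1(W_{\overline K})^{\rm ab}$ is a Tate quotient.*

*Proof.* Let $K^s$ be the separable closure of $K$. The scheme $W_{K^s}$ is normal and connected, hence integral. Let $W'$ be the normalization of $(W_{\overline K})_{\rm red}$. Its function field is purely inseparable over that of $W_{K^s}$. By 1.2 (a) and (b), the map $\pi_1(W')\to\pi_1(W_{\overline K})$ is surjective. Choose $D\to W'$ as in 1.2 (d). The composite $D\to W_{\overline K}$ is defined over a finite extension of $K$, and we apply 1.2 (c). ∎

**Lemma 2.3.** *Let $K$ be finitely generated over $\mathbb F_p$ and let $M$ be a Tate quotient over $K$. There are an element $\phi\in G_K$ and a Weil polynomial $P$ with $P(\phi)M=0$.*

*Proof.* After a finite extension of $K$, we may assume that $M=TJ$. Extend $J$ to an abelian scheme $\mathcal J$ over a normal finitely generated $\mathbb F_p$-algebra $R$ with fraction field $K$. After inverting an element of $R$, all fibres have the same $p$-rank. Then, for every $n$, all geometric fibres of $\mathcal J[n]$ have the same number of points.

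Let $s$ be a closed point of $\operatorname{Spec}R$, with residue field $\mathbb F_q$. Let $\overline R$ be the integral closure of $R$ in $\overline K$, and let $\mathfrak m$ be a maximal ideal of $\overline R$ over $s$. Choose $\phi\in G_K$ stabilizing $\mathfrak m$ and inducing $a\mapsto a^q$ on $\overline R/\mathfrak m=\overline{\mathbb F}_q$. Since $\mathcal J[n]$ is finite, there is a reduction map
$$J[n](\overline K)=\mathcal J[n](\overline R)\longrightarrow\mathcal J_s[n](\overline{\mathbb F}_q).$$
By flatness, every point of the special fibre is a specialization of a point of the generic fibre. So the map is surjective, and it is bijective by counting. It identifies $\phi$ with the Frobenius endomorphism of $\mathcal J_s$. This endomorphism is annihilated by its characteristic polynomial, which is a Weil polynomial [Mum70, §§19, 21]. ∎

The purpose of this section is to prove the next proposition.

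**Proposition 2.4.** *Let $S$ be a normal proper variety over $k$ with function field $K$, and put $\Pi=\pi_1(S)$. Let $M$ be a $\Pi$-module which is a Tate quotient as a $G_K$-module.*

(i) *If $\Pi$ acts through a prosolvable group, then some open subgroup of $\Pi$ acts trivially on $M_\ell$ for all but finitely many $\ell$. Consequently, some open subgroup acts trivially on $M/\ell M$ for all $\ell$.*

(ii) *If $\Pi$ acts through a solvable group, then it acts through a finite group.*

We may replace $S$ by its normalization in a finite extension of $K$, because the image of the new fundamental group is open. So we assume for the rest of this section that $M$ is a quotient of $TJ$, with $J$ an abelian variety over $K$. Fix an integer $r\ge\max(1,2\dim J)$. Every $M_\ell$ is generated by $r$ elements over $\mathbb Z_\ell$.

For a subgroup $U\subset\Pi$, let $I_U$ be the augmentation ideal of $\mathbb Z[U]$. The groups $I_U^jM_\ell$ are $\mathbb Z_\ell$-submodules of $M_\ell$, and hence are closed.

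**Lemma 2.5.** *Let $U\subset\Pi$ be an open characteristic subgroup. There is an integer $e=e(U)\ge1$ with the following properties for every prime $\ell$, including $p$.*

(a) *Let $\Lambda$ be $\overline{\mathbb F}_\ell$ or $\overline{\mathbb Q}_\ell$. Every character $\chi$ of $U$ occurring as a subquotient of $M_\ell\otimes_{\mathbb Z_\ell}\Lambda$ satisfies $\chi^e=1$.*

(b) *One has $e\,I_UM_\ell\subset I_U^2M_\ell$.*

*Proof.* Let $S'\to S$ be the cover defined by $U$. Choose a finitely generated subfield $k_0\subset k$ such that $S'\to S$ descends to $S_0'\to S_0$ and $J$ descends to $K_0=k_0(S_0)$. Passing from $\overline{k_0}$ to $k$ changes neither $\Pi$ nor $TJ$, and induces a surjection on the Galois groups of the function fields. We may therefore assume that $k=\overline{k_0}$.

By 1.2 (c), the kernel $R$ of $G_K\to\Pi$ is also the kernel of $G_{K_0}\to\pi_1(S_0)$. Thus $R$ is normal in $G_{K_0}$. Both assertions pass to quotients of $M$, so we may take for $M$ the largest quotient of $TJ$ on which $R$ acts trivially. Then $G_{K_0}$ acts on $M$. It also acts on $\Pi$ by conjugation, and it preserves $U$.

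On the open subgroup $G_{k_0(S'_0)}$, the action on $U^{\rm ab}=\pi_1(S')^{\rm ab}$ is the one induced from $G_{k_0}$ as in 1.2 (c). By 2.2, $M\oplus U^{\rm ab}$ is a Tate quotient over $K_0$. By 2.3, there are $\phi\in G_{K_0}$ and a Weil polynomial $P$ such that $P(\phi)$ kills both $M$ and $U^{\rm ab}$. Neither $\phi$ nor $P$ depends on $\ell$.

(a) At most $r$ characters of $U$ occur in $M_\ell\otimes\Lambda$, and $\phi$ permutes them. Each is therefore fixed by $\phi^{r!}$, and factors through $U^{\rm ab}/(\phi^{r!}-1)U^{\rm ab}$. This group is killed by every integer in the ideal $(P,t^{r!}-1)$.

(b) The map
$$U^{\rm ab}\times M_\ell\longrightarrow I_UM_\ell/I_U^2M_\ell,\qquad(u,m)\longmapsto(u-1)m,$$
is well defined, bi-additive and $\phi$-equivariant, and its image generates the target. By 2.1 (b), the target is killed by $P_2(\phi)$. It is also killed by $P(\phi)$, being a $\phi$-stable subquotient of $M$. So it is killed by every integer in the ideal $(P,P_2)$.

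By 2.1 (a), both ideals contain positive integers. We take for $e$ the product of one from each. ∎

**2.6.** *Proof of 2.4.* (i) We use Mal'cev's theorem: there is an integer $\mu(r)$ such that every solvable subgroup of $\mathrm{GL}_n(\Lambda)$, with $n\le r$ and $\Lambda$ any algebraically closed field, has a triangularizable subgroup of index at most $\mu(r)$ [Weh73, 3.6].

Let $U_1$ be the intersection of the open subgroups of $\Pi$ of index at most $\mu(r)$. It is open and characteristic. For every $\ell$, the image of $\Pi$ in $\operatorname{Aut}(M/\ell M)$ is finite and solvable, so the action of $U_1$ on $M_\ell\otimes\overline{\mathbb F}_\ell$ is triangularizable. By 2.5 (a), the open characteristic subgroup
$$U_2=\ker\bigl(U_1\to U_1^{\rm ab}/e(U_1)U_1^{\rm ab}\bigr)$$
acts unipotently on $M/\ell M$ for all $\ell$. With $I=I_{U_2}$, this gives $I^rM_\ell\subset\ell M_\ell$.

If $\ell\nmid e(U_2)$, then $IM_\ell=I^2M_\ell$ by 2.5 (b). Hence
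$$IM_\ell=I^{rn}M_\ell\subset\ell^nM_\ell\qquad\text{for all }n\ge1,$$
and $U_2$ acts trivially on $M_\ell$. The last assertion of (i) follows because $M/\ell M$ is finite for each of the finitely many remaining primes.

(ii) By (i), it suffices to show that the action on each individual $M_\ell$ is finite. Put $V=M_\ell\otimes\overline{\mathbb Q}_\ell$. The Zariski closure of the image of $\Pi$ in $\mathrm{GL}(V)$ is solvable. Choose an open characteristic subgroup $U_3$ mapping into its identity component. By the Lie–Kolchin theorem, the action of $U_3$ on $V$ is triangularizable. By 2.5 (a), a smaller open characteristic subgroup $U_4$ acts unipotently. By 2.5 (b),
$$I_{U_4}V=I_{U_4}^2V=\dots=0.$$
Thus $U_4$ acts trivially on $M_\ell$ modulo its torsion. Only finitely many automorphisms of the finitely generated $\mathbb Z_\ell$-module $M_\ell$ have this property. ∎

## 3. Reduction to curves and proof of 1.5

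We return to the notation of 1.3. The first lemma is the commensurability argument of [Cam98] and [CL03], written in terms of fields.

**Lemma 3.1.** *Let $K$ be finitely generated over $k$, let $\operatorname{Spec}K\to X$ be a $k$-morphism, and let $V$ be the closure of its image. Then $\rho(\operatorname{Spec}K)$ is open in $\rho(V^\nu)$. Moreover, $G_K\to\Gamma$ factors through $\pi_1(S)$ for some normal proper variety $S$ with function field $K$.*

*Proof.* The extension $K/k(V)$ is finitely generated, so $G_K\to G_{k(V)}$ has open image. The first assertion follows by 1.2 (b). For the second, choose a proper model of $K$ and let $S$ be the normalization of the closure of the graph of its rational map to $X$. ∎

**Lemma 3.2.** *Let $A$ be a normal subgroup of a group $G$.*

(i) *Let $c<\infty$. Suppose that $G=AB$ for a subgroup $B$, that $A,B\in\mathcal N_c$, and that $G$ acts trivially on $A^{\rm ab}$. Then $G\in\mathcal N_c$.*

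(ii) *Suppose that $A$ and $G/A$ are pronilpotent and that $G$ acts trivially on $A^{\rm ab}/\ell A^{\rm ab}$ for all $\ell$. Then $G$ is pronilpotent.*

*Proof.* The hypotheses pass to quotients, so we may assume that $G$ is finite.

(i) The $G$-module $\gamma_iA/\gamma_{i+1}A$ is a quotient of $(A^{\rm ab})^{\otimes i}$. Hence
$$[G,\gamma_iA]\subset\gamma_{i+1}A.\tag{3.2.1}$$
The three subgroups lemma gives, by induction on $j$,
$$[\gamma_jG,\gamma_iA]\subset\gamma_{i+j}A.$$
Put $G_j=\gamma_jA\cdot\gamma_jB$. This subgroup is normalized by $B$. It is also normalized by $A$, since $[\gamma_jB,A]\subset\gamma_{j+1}A$. In $G/G_{j+1}$, the image of $\gamma_jA$ is central by (3.2.1), and the image of $\gamma_jB$ commutes with the images of both $A$ and $B$. So $(G_j)$ is a central series with $G_1=G$ and $G_{c+1}=1$.

(ii) The Frattini quotient of the Sylow subgroup $A_\ell$ of $A$ is $A^{\rm ab}/\ell A^{\rm ab}$. By Burnside's theorem, the automorphisms of $A_\ell$ that are trivial on this quotient form an $\ell$-group. So $G$ acts on each $A_\ell$ through an $\ell$-group, and the iterated commutator subgroups $[G,[G,\dots,[G,A]\dots]]$ are eventually trivial. As $G/A$ is nilpotent, so is $G$. ∎

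**Proposition 3.3.** *Let $Z\subset X_\Omega$ be a subvariety of type $c$. Suppose that $\operatorname{Loc}_k(x)$ is of type $c$ for some $x\in Z(\Omega)$. Then $\operatorname{Loc}_k(y)$ is of type $c$ for every $y\in Z(\Omega)$, and $\operatorname{Loc}_k(Z)$ is of type $c$.*

*Proof.* The last assertion follows from the first by enlarging $\Omega$ and taking $y$ over the generic point of $Z$.

For the first, we may assume that $x\ne y$. By Chow's lemma, $Z^\nu$ is dominated by a projective variety. Any two points of a projective variety lie on an irreducible curve [Mum70, §6]. So there are a smooth projective connected curve over $\Omega$, a morphism from it to $Z^\nu$, and points $a,b$ on it lying over $x,y$. Descend the curve, its morphism to $X_\Omega$ and the two points to a subfield $K\subset\Omega$ finitely generated over $k$. We obtain a curve $C$ over $K$, a $k$-morphism $C\to X$ and points $a,b\in C(K)$.

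The point $a$ splits the sequence 1.2 (c):
$$\pi_1(C)=\Delta\rtimes G_K,\qquad\Delta=\pi_1(C_{\overline K}).$$
Let $G$, $A$ and $B$ be the images in $\Gamma$ of $\pi_1(C)$, $\Delta$ and $G_K$. Then $A$ is normal in $G$, and $G=AB$. By 1.2 (a), $A$ is contained in a conjugate of $\rho(Z^\nu)$, so it is of type $c$. By 3.1 and the hypothesis on $x$, so is $B$.

We claim that $G$ is of type $c$. Choose an open normal subgroup $G'\subset G$ such that $A'=A\cap G'$ and $B'=B\cap G'$ belong to $\mathcal N_c$. Let $\Delta'\subset\Delta$ and $G_{K'}\subset G_K$ be their inverse images. The open subgroup $\Delta'\rtimes G_{K'}$ of $\pi_1(C)$ defines a finite étale cover of $C_{K'}$. This cover is geometrically connected over $K'$, with geometric fundamental group $\Delta'$. By 1.2 (c), the quotient $A'^{\rm ab}$ of $\Delta'^{\rm ab}$ is a Tate quotient over $K'$.

The group $G_{K'}$ acts on $A'^{\rm ab}$ through $B'$, by conjugation. By 3.1, this action factors through the fundamental group of a normal proper model of $K'$. If $c<\infty$, then $B'$ is solvable, and 2.4 (ii) gives an open subgroup $B''\subset B'$ acting trivially on $A'^{\rm ab}$. If $c=\infty$, then $B'$ is prosolvable, and 2.4 (i) gives an open subgroup $B''\subset B'$ acting trivially on $A'^{\rm ab}/\ell A'^{\rm ab}$ for all $\ell$. In either case $A'B''$ belongs to $\mathcal N_c$ by 3.2. It is open in $G$, being the image of an open subgroup of $\pi_1(C)$. This proves the claim.

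Finally, the point $b$ defines a homomorphism $G_K\to\Gamma$ whose image lies in a conjugate of $G$, and is therefore of type $c$. By 3.1, this image is open in $\rho(\operatorname{Loc}_k(y)^\nu)$. ∎

**3.4.** *Proof of 1.5.* Let $(x,y)$ and $Z_1,\dots,Z_m$ be as in 1.4. By 1.2 (a), we may replace $k$ by the algebraic closure of $k(x)$ in $\Omega$. Then $x\in X(k)$, while $y$ is still generic.

Put $x_0=x$ and $x_m=y$, and choose $x_j\in(Z_j\cap Z_{j+1})(\Omega)$ for $0<j<m$. The locus of $x_0$ is a point, so it is of type $c$. By 3.3 and induction, every $\operatorname{Loc}_k(x_j)$ is of type $c$. For $j=m$ this locus is $X$. Since $X$ is normal, $\rho(X)$ is of type $c$. ∎

## 4. Fibrations and reduction maps

In 1.7 there is no subgroup playing the role of $B$ in 3.2 (i). We bound the nilpotency class by a second use of weights.

**4.1.** *Proof of 1.7.* Write $\Pi=\pi_1(X)$ and $N=N_f$. Let $\Pi'\subset\Pi$ be an open normal subgroup, $X'\to X$ the corresponding cover, and $f':X'\to Y'$ the Stein factorization of $X'\to Y$. Up to a universal homeomorphism, the geometric generic fibre of $f'$ is a connected component of $X'_{\bar\eta}$. Hence $N_{f'}=N\cap\Pi'$. We may thus assume that $N$ and $\Pi/N$ belong to $\mathcal N_c$.

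The group $G_{k(X)}$ acts on $N^{\rm ab}$ through $\Pi$, by conjugation. This action is induced by the natural action of $G_{k(Y)}$ on $\pi_1(X_{\bar\eta})^{\rm ab}$. By 2.2, $N^{\rm ab}$ is a Tate quotient over $k(X)$, and we can apply 2.4 with $S=X$.

If $c=\infty$, then $\Pi$ is prosolvable. By 2.4 (i), the subgroup acting trivially on all the $N^{\rm ab}/\ell N^{\rm ab}$ is open. It contains $N$, and it is pronilpotent by 3.2 (ii).

Suppose now that $c<\infty$. Then $\Pi$ is solvable. By 2.4 (ii), the kernel of its action on $N^{\rm ab}$ is open, and this kernel contains $N$. Passing to the corresponding cover leaves $N$ unchanged and makes the action trivial. Then $[\Pi,\gamma_iN]\subset\gamma_{i+1}N$, as in (3.2.1). Since $\gamma_{c+1}\Pi\subset N$, the group $\Pi$ is nilpotent.

Descend $f$ to $f_0:X_0\to Y_0$ over a finitely generated subfield $k_0$. By 1.2 (a), applied to $X$ and to $X_{\bar\eta}$, we may assume that $k=\overline{k_0}$. Let $W$ be the generic fibre of $f_0$, and put $K_0=k_0(X_0)$. There are homomorphisms
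$$G_{K_0}\to\pi_1(W)\to\pi_1(X_0).$$
The subgroup $\pi_1(X_{\bar\eta})$ is normal in $\pi_1(W)$, and $\Pi$ is normal in $\pi_1(X_0)$. Therefore $G_{K_0}$ acts on $\Pi$ by conjugation and preserves $N$. By 2.2, applied to $X_0$ and to $W$, the module $\Pi^{\rm ab}\oplus N^{\rm ab}$ is a Tate quotient over $K_0$. Choose $\phi$ and $P$ for it as in 2.3. Applying 2.1 (b) to iterated commutators, we see that $P_i(\phi)$ kills both $\gamma_i\Pi/\gamma_{i+1}\Pi$ and $\gamma_iN/\gamma_{i+1}N$.

Let $j>c$ and put $Q_j=\gamma_j\Pi/\gamma_{j+1}\Pi$. As $\gamma_j\Pi\subset N$, the lower central series of $N$ induces a $\phi$-stable filtration of $Q_j$. Its graded pieces are subquotients of the $\gamma_iN/\gamma_{i+1}N$ with $1\le i\le c$. So $Q_j$ is killed by $(P_1\cdots P_c)(\phi)$ as well as by $P_j(\phi)$. By 2.1 (a), it is killed by a nonzero integer. It is topologically finitely generated because $\Pi$ is, and hence it is finite.

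Since $\Pi$ is nilpotent, $\gamma_{c+1}\Pi$ is therefore finite. An open subgroup of $\Pi$ meeting it trivially belongs to $\mathcal N_c$. ∎

Proposition 3.3 also yields a largest fibration whose general fibres are of type $c$. The construction is modelled on the $\Gamma$-reduction of Campana [Cam94] and the Shafarevich map of Kollár [Kol93].

**Proposition 4.2.** *Let $X$ be a projective variety over $k$, let $\rho:\pi_1(X)\to\Gamma$ be a homomorphism, and let $1\le c\le\infty$.*

(i) *For every generic $x\in X(\Omega)$, there is a largest subvariety $Z(x)\subset X_\Omega$ of type $c$ containing $x$.*

(ii) *There is a dominant rational map $h:X\dashrightarrow Y$ such that, for generic $x,y\in X(\Omega)$, one has $h(x)=h(y)$ if and only if $y\in Z(x)$.*

*Proof.* (i) Put $k_1=\overline{k(X)}$ and let $\xi\in X(k_1)$ be the tautological point. Every generic $x\in X(\Omega)$ is the image of $\xi$ under a $k$-embedding $k_1\to\Omega$. Choose a subvariety $Z\subset X_{k_1}$ of type $c$ containing $\xi$, of maximal dimension. It suffices to show that, for $\Omega\supset k_1$, every subvariety $Z'\subset X_\Omega$ of type $c$ containing $\xi$ lies in $Z_\Omega$. By 3.3 over $k_1$, the subvariety $\operatorname{Loc}_{k_1}(Z')$ is of type $c$. So we may assume that $Z'\subset X_{k_1}$.

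Regard $X_{k_1}$ as the geometric generic fibre of the first projection $X\times X\to X$, and let $W\subset X\times X$ be the closure of the image of $Z'$. It is flat over a dense open subset $U$ of the first factor. For generic $y\in X(\Omega)$, the irreducible components of $W_y$ are the base changes of $Z'$ along the $k$-embeddings $k_1\to\Omega$ sending $\xi$ to $y$. They contain $y$ and are of type $c$.

Take $\Omega\supset k_1$ and $y\in Z(\Omega)$ over the generic point of $Z$. Since $\xi\in Z$, the point $y$ is generic in $X$. Let $Z''$ be a component of $W_y$. By 3.3, $\operatorname{Loc}_{k_1}(Z'')$ is of type $c$. It contains $Z$, so it equals $Z$. Thus the generic fibre of the pullback of $W$ to $Z\cap U_{k_1}$ is contained set-theoretically in $Z$. By flatness, so is every fibre. The fibre at $\xi$ contains $Z'$, whence $Z'\subset Z$.

(ii) By (i), $Z$ is stable under $G_{k(X)}$. Its point in the Hilbert scheme of $X$ is therefore rational over a finite purely inseparable extension of $k(X)$. Composing with a power of the relative Frobenius of the Hilbert scheme gives a rational map $h$ on $X$. Let $Y$ be the closure of its image. For generic $x$ and $y$, the equality $h(x)=h(y)$ means that $Z(x)=Z(y)$, which implies $y\in Z(x)$. Conversely, $y\in Z(x)$ implies $Z(x)\subset Z(y)$ by (i), and both varieties have dimension $\dim Z$. ∎

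## 5. Appendix: Varieties that are not proper

**5.1.** Definition 1.4 makes sense for any variety. We show that 1.5 can then fail in two ways.

Let $S$ be a smooth connected curve and $X\to S$ a semi-abelian scheme. Consider a tower of finite étale isogenies $X_n\to X$ of semi-abelian schemes over $S$. Let $M$ be the inverse limit of their kernels at a geometric point of $S$, and let $B\subset\operatorname{Aut}(M)$ be the monodromy group. The tower defines a surjection
$$\rho:\pi_1(X)\longrightarrow M\rtimes B.$$
A geometric fibre has image $M$, and the zero section has image $B$. Any two points are joined by two fibres and the zero section. So $X$ is $1$-connected with respect to $\rho$ whenever $B$ is abelian.

**Example 5.2.** Let $E$ be an elliptic curve, let $S=E^\vee$, and let $X\to S$ be the universal extension of $E$ by $\mathbb G_m$. Take the tower of multiplications by $\ell^n$, with $\ell\ne p$. Then $M$ is an extension of $T_\ell E$ by $\mathbb Z_\ell(1)$. Up to sign, the monodromy is the surjection
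$$\pi_1(E^\vee)\to T_\ell E^\vee=\operatorname{Hom}(T_\ell E,\mathbb Z_\ell(1)).$$
Thus $B$ is abelian, while $M\rtimes B$ is a Heisenberg group over $\mathbb Z_\ell$ and has no abelian open subgroup. The nilpotency class can therefore grow along a chain.

**Example 5.3.** Let $X\to S$ be a non-isotrivial family of ordinary elliptic curves over an affine curve, and take the iterated Verschiebungen $X^{(p^n)}\to X$. Then $M\simeq\mathbb Z_p$, and $B$ is open in $\mathbb Z_p^\times$ by Igusa's theorem [Igu68]. Every open subgroup of $M\rtimes B$ contains elements $m\in M\setminus\{0\}$ and $b\in B\setminus\{1\}$. Their iterated commutators $(b-1)^jm$ never vanish. So the image of $\rho$ is not even virtually nilpotent. This example also shows that 2.4 (ii) fails if the action is allowed to ramify.
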